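\documentclass[fontsize=10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{choice}{Choice}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Finite-time singularity via multi-layer steered shears for the 2D Boussinesq equation with uniform $C^{1,\frac15-\varepsilon}\cap L^2$ force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, explicit construction of compactly supported solutions of the inviscid 2D Boussinesq equation that blow up in finite time while the force stays in $C^{1,\alpha}\cap L^2$, for any $\alpha<\frac15$. This contains the theorem of Córdoba, Laín-Sanclemente and Martínez-Zoroa, whose range is $\alpha<\sqrt{4/3}-1$. The new ingredient is that a very weak transverse wave steers a strong shear, so that the deformation near the origin can be prescribed. Every layer of the solution is then given by a closed formula, and no dynamical system has to be analyzed.
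\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Physical model}

A planar ideal fluid driven by buoyancy and by external sources obeys the Boussinesq system
\begin{equation}\label{eq:B}
\partial_tu+u\cdot\nabla u=-\nabla P-\rho\hat e_1+f_u,\qquad
\partial_t\rho+u\cdot\nabla\rho=f_\rho,\qquad \nabla\cdot u=0.
\end{equation}
Here $u$ is the velocity, $P$ is the pressure, $\rho$ is the deviation of the density from a constant, and gravity acts along $-\hat e_1$. Write $u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$ and $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. The vorticity is then $\Delta\psi$, and $u\cdot\nabla g=\{\psi,g\}$. With $f_\omega=\nabla^\perp\cdot f_u$, the system becomes
\begin{equation}\label{eq:F}
f_\omega=\partial_t\Delta\psi+\{\psi,\Delta\psi\}-\partial_2\rho,\qquad
f_\rho=\partial_t\rho+\{\psi,\rho\}.
\end{equation}
We read \eqref{eq:F} as the definition of the \emph{forces of the pair} $(\psi,\rho)$. The task is to find a pair that becomes singular although its forces do not.

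\subsection{Context}

The local theory in $C^{1,\alpha}$, with a blow-up criterion in terms of $\int\|\nabla\rho\|_{L^\infty}dt$, is due to Chae, Kim and Nam \cite{CKN} (1999). Without a force, singularities were found in sectors by Elgindi and Jeong \cite{EJ} (2017), in the presence of a boundary by Chen and Hou \cite{CH1,CH2} (2019, 2022), and in the plane, from $C^{1,\alpha}$ data, by Elgindi and Pasqualotto \cite{EP} (2023).

Córdoba and Martínez-Zoroa built forced singularities from a cascade of layers, each amplified by the earlier ones, for 3D Euler \cite{CM1} (2023) and for the porous media equation \cite{CM2} (2024). With Laín-Sanclemente \cite{CLM} (2025), they obtained Theorem \ref{thm} below for $\alpha<\sqrt{4/3}-1$. The notes \cite{L} (2026) sketch that proof, and \cite{CFM} (2026) explains the method on a one-dimensional model.

Stronger conclusions about the force are now known. Alpöge and Buckmaster \cite{AB} (2026) obtained blow-up for \eqref{eq:B} with smooth forces, in a 76-page paper. Blow-up from smooth data with no force was then obtained by Chen, Hou and Xiang on the torus \cite{CHX} and by Shao, Wei and Zhang in the plane; see \cite[Section 1]{SWZ} (2026) for an account of both. We do not recover these results, and we use none of them. Our purpose is an elementary proof of the theorem of \cite{CLM}.

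\subsection{Main result}

\begin{thm}\label{thm}
For every $\alpha\in(0,\frac15)$, system \eqref{eq:B} has a classical solution $(u,\rho)$ on $[0,1)\times\R^2$ with the following properties.
\begin{enumerate}
\item For every $\varepsilon>0$, $u$ and $\rho$ are smooth and compactly supported on $[0,1-\varepsilon]\times\R^2$.
\item The same holds for $f_\omega$ and $f_\rho$.
\item $f_\omega\in C^0([0,1];C^\alpha(\R^2))$ and $f_\rho\in C^0([0,1];C^{1,\alpha}(\R^2))$, with supports in a fixed ball.
\item $f_\omega(t,\cdot)$ is odd in $x_2$ for every $t\in[0,1]$.
\item $\displaystyle\lim_{T\to1^-}\int_0^T\|\nabla\rho(t,\cdot)\|_{L^\infty}\,dt=\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
Since $\sqrt{4/3}-1<\frac16$, this contains \cite[Theorem 1]{CLM}. Our solution is a different one, so the remarks of \cite{CLM} on finer properties of theirs, such as its blow-up rate, are not claimed here.
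\end{rem}

\begin{rem}
We take $f_u=\nabla^\perp\Delta^{-1}f_\omega$. By points 3 and 4, $f_\omega$ has compact support and zero mean, so $f_u=O(|x|^{-2})$. Together with the Schauder estimate, this gives $f_u\in C^0([0,1];C^{1,\alpha}\cap L^2)$.
\end{rem}

\subsection{Ideas behind the blow-up}

This subsection is motivation and is not used in the proof.

\subsubsection{Growth of the vorticity}

A linear flow carries a plane wave of density, with amplitude $A(t)$ and wave vector $\xi(t)$, into another plane wave. Buoyancy generates a parallel shear, whose vorticity amplitude satisfies $\dot\Omega=A\xi_2$. Suppose that $\xi_2$ rises from $1$ to a huge value $K$ and returns to $1$, and that the force switches the density on and off while $\xi_2=1$. Then a force of size about $A$ leaves behind a shear of size about $AK$, and no density.

\subsubsection{Steering a shear}

The function $\psi=-S\cos x_2+B\cos x_1$ satisfies $\Delta\psi=-\psi$, so it is a steady Euler flow for all constants $S$ and $B$. Letting $B$ depend on time costs only the force $-\dot B\cos x_1$. The quadratic part of $\psi$ at the origin is $\frac12(Sx_2^2-Bx_1^2)$, and wave vectors carried by this linear flow obey
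\[
\ddot\xi_2=SB(t)\,\xi_2 .
\]
Hence \emph{any} positive function $y(t)$ can be realized as $\xi_2$, by taking $B=\ddot y/(Sy)$. To stretch by $K$ and back in time $\tau$, we only need $B$ and $\dot B$ of size $S^{-1}$ times a power of $\tau^{-1}\log K$. A strong shear can thus be steered by a tiny force, and it then creates a much stronger shear at a smaller scale.

\subsubsection{The cascade}

Each layer consists of a shear wave, the density that creates it, and a steering wave that acts during the growth of the next layer. In terms of one large number $\mu$, the stretching is $\mu^5$, the density amplitude $\mu^{-2}$, the shear $\mu^3$ and the steering amplitude $\mu^{-3}$. After cutting off, a layer of wavelength one has diameter $\mu^{10}$ and forces of size $\mu^{-2}$. We shrink it by $\mu^p$, with $p>10$, so that it fits where the earlier flow is linear. This multiplies the Hölder norms of the forces by $\mu^{p\alpha}$, which explains the condition $\alpha<\frac2{10}$.

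\subsection{Differences and similarities with other blow-ups}

The organization in layers comes from \cite{CM1}. From \cite{CLM} we take the cycle of stretching and unstretching a temporary density, and the use of trigonometric profiles with wide cutoffs to make self-interactions small. The idea of making every layer exactly affine near the origin, so that the next one sees a linear flow, is taken from \cite{AB}. Plane waves on linear flows are classical \cite{CC}. So are the cat's-eye steady states near a shear; see \cite{LZ,CEW} for recent work. Choosing the output of a system first and reading off the control is the flatness method of control theory \cite{FLMR}.

To our knowledge, the new step is to use a cat's-eye perturbation as a control that prescribes the deformation. In \cite{CLM}, the deformation is reversed by letting each layer travel between two hyperbolic points of the preceding one. This produces an infinite chain of ODEs, which must be compared with a chain of pendula, and the background must be Taylor expanded. In \cite{AB}, a wave is amplified by an instability, its growth must be controlled, and the errors are removed by a hierarchy of corrections. Here the layers do not move, the deformation is a formula, and there are no corrections.

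\subsection{Section overview}

Section \ref{s:con} defines the solution. Section \ref{s:time} bounds its parameters and shows that each layer lies where the earlier flow is linear. Sections \ref{s:rho} and \ref{s:omega} estimate the two forces, and Section \ref{s:end} concludes.

\subsection{Functional spaces and notation}

Fix $\alpha\in(0,\frac15)$ and a number $p$ with $10<p<2/\alpha$. Fix also a smooth even function $\chi:\R\to[0,1]$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Constants $C$ depend only on $\alpha$, $p$ and $\chi$.

Norms are taken in the space variables, over the whole line or plane, and include the lower-order terms. We use that $C^{k,\alpha}$ is an algebra, that $[f]_{C^\alpha}\le2\|f\|_{L^\infty}^{1-\alpha}\|\nabla f\|_{L^\infty}^\alpha$, and that
\begin{equation}\label{eq:comp}
\|f\circ L\|_{C^{k,\alpha}}\le C\max\{1,|L|\}^{k+\alpha}\|f\|_{C^{k,\alpha}}\qquad\text{for linear $L$ and $k=0,1$.}
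\end{equation}

Let $\mu_n=\exp(n!)$ for $n\ge0$. In a statement about layer $n$, the notation $X\lesssim Y$ means
\[
X\le C\mu_{n-1}^C\,Y,\qquad\text{uniformly in $n\ge1$ and $t\in[0,1]$.}
\]
Such factors are harmless because $\mu_n=\mu_{n-1}^n$. Indeed, for any fixed $\beta,M>0$,
\begin{equation}\label{eq:abs}
X_n\lesssim\mu_n^{-\beta}\quad\Longrightarrow\quad X_n\le\mu_{n-1}^{-M}\ \text{ for all large }n.
\end{equation}
We drop the index $n$ when only layer $n$ is involved. In particular, $\mu$ means $\mu_n$.

\section{Construction}\label{s:con}

\subsection{The layer equations}

We will take $\psi=\sum_{n\ge0}\psi_n$ and $\rho=\sum_{n\ge0}\rho_n$. Let $\Psi_n$ and $R_n$ be the partial sums up to index $n$, with $\Psi_{-1}=R_{-1}=0$. Adding layer $n$ to $(\Psi_{n-1},R_{n-1})$ changes the forces \eqref{eq:F} by
\begin{equation}\label{eq:layer}
\begin{aligned}
f_\omega^{(n)}&=\partial_t\Delta\psi_n+\{\Psi_{n-1},\Delta\psi_n\}+\{\psi_n,\Delta\Psi_{n-1}\}+\{\psi_n,\Delta\psi_n\}-\partial_2\rho_n,\\
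f_\rho^{(n)}&=\partial_t\rho_n+\{\Psi_{n-1},\rho_n\}+\{\psi_n,R_{n-1}\}+\{\psi_n,\rho_n\}.
\end{aligned}
\end{equation}

\subsection{Time and deformation}

\begin{choice}\label{c:time}
For $n\ge1$, let $t_n=1-2^{1-n}$ and $I_n=[t_n,t_{n+1}]$, and let $m_n$ be the midpoint of $I_n$. Put $s_n(t)=2^{n+3}(t-m_n)$, so that $I_n=\{|s_n|\le4\}$. Define
\[
y_n=\mu_n^{5\chi(s_n)},\qquad h_n=\chi(s_n/2),\qquad q_n=\ddot y_n/y_n .
\]
With $S_0=1$ and $S_n=S_{n-1}+\mu_n^3$, define
\[
Q_n(t,x)=\frac12\Big(S_{n-1}x_2^2-\frac{q_n(t)}{S_{n-1}}x_1^2\Big).
\]
\end{choice}

Here $y_n$ is the prescribed stretching, $h_n$ is the switch for the density, and $Q_n$ is the stream function that layer $n$ will see. Note that
\begin{equation}\label{eq:yh}
y_n=1\text{ and }\dot y_n=q_n=0\text{ for }|s_n|\ge2,\qquad h_n=1\text{ for }|s_n|\le2,\qquad h_n=0\text{ for }|s_n|\ge4 .
\end{equation}

\subsection{Change of variables}

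The material derivative along $Q_n$ is
\[
D_t=\partial_t+\{Q_n,\cdot\}=\partial_t-S_{n-1}x_2\partial_1-\frac{q_n}{S_{n-1}}x_1\partial_2 .
\]

\begin{choice}\label{c:var}
Let $z_n(t)=y_n(t)\int_{m_n}^ty_n(\tau)^{-2}d\tau$, and define the linear coordinates
\[
\theta=\xi\cdot x,\quad\sigma=\eta\cdot x,\qquad\text{where}\qquad
\xi=\Big(\frac{\dot y_n}{S_{n-1}},\,y_n\Big),\quad
\eta=\mu_n^{-5}\Big(\frac{\dot z_n}{S_{n-1}},\,z_n\Big).
\]
\end{choice}

\begin{lem}\label{l:var}
We have $D_t\theta=D_t\sigma=0$ and $J:=\{\theta,\sigma\}=-\mu^{-5}/S_{n-1}$. The inverse map is
\begin{equation}\label{eq:inv}
x_1=S_{n-1}(\mu^5y\sigma-z\theta),\qquad x_2=\dot z\theta-\mu^5\dot y\sigma .
\end{equation}
\end{lem}

\begin{proof}
The definition of $z$ gives $y\dot z-\dot yz=1$, from which the value of $J$ and \eqref{eq:inv} follow. Differentiating this identity gives $\ddot z=qz$. Finally, for any function $g(t)$,
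\[
D_t\big(gx_2+\dot gx_1/S_{n-1}\big)=(\ddot g-qg)\,x_1/S_{n-1},
\]
and the right side vanishes for $g=y$ and for $g=z$.
\end{proof}

Therefore, on functions written in the variables $(t,\theta,\sigma)$,
\begin{equation}\label{eq:rules}
D_t=\partial_t,\qquad\nabla=\xi\,\partial_\theta+\eta\,\partial_\sigma,\qquad
\{F,G\}=J[F,G],\quad\text{where }[F,G]=F_\theta G_\sigma-F_\sigma G_\theta .
\end{equation}

\subsection{The profile}

We use a cosine that is cut off far away and replaced by its Taylor polynomial near zero.

\begin{choice}\label{c:prof}
Let
\[
c_n(s)=\chi(\mu_n^{-3}s)\cos s+\chi(\mu_n^4s)\Big(1-\frac{s^2}2-\cos s\Big),\qquad d_n=c_n''+c_n,
\]
and put $\Phi_n(\theta,\sigma)=c_n(\theta)\chi(\sigma)$ and $\Gamma_n(x)=c_n(x_1)\chi(x_2/\mu_n)$.
\end{choice}

\begin{lem}\label{l:prof}
The function $c$ is supported in $|s|\le2\mu^3$ and equals $1-s^2/2$ for $|s|\le\mu^{-4}$. Moreover,
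\[
\|c\|_{C^{3,\alpha}}+\|\Phi\|_{C^{3,\alpha}}+\|\Gamma\|_{C^{3,\alpha}}\le C,\qquad
\|d\|_{C^{1,\alpha}}\le C\mu^{-3},\qquad
\|\Delta\Gamma+\Gamma\|_{C^{1,\alpha}}\le C\mu^{-2}.
\]
\end{lem}

\begin{proof}
The first sentence follows from the definition. The first summand of $c$ is bounded in $C^4$, and $\partial_s^2+1$ maps it to
\[
-2\mu^{-3}\chi'(\mu^{-3}s)\sin s+\mu^{-6}\chi''(\mu^{-3}s)\cos s,
\]
which is $O(\mu^{-3})$ in $C^2$. For $0\le j\le4$, the $j$-th derivative of $1-s^2/2-\cos s$ is bounded by $|s|^{4-j}$. Hence the second summand is $O(\mu^{-4})$ in $C^3$ and $O(1)$ in $C^4$. By interpolation, its $C^{3,\alpha}$ norm is at most $C\mu^{-4(1-\alpha)}\le C\mu^{-3}$. This proves the first two bounds. The third follows from
\[
\Delta\Gamma+\Gamma=d(x_1)\chi(x_2/\mu)+\mu^{-2}c(x_1)\chi''(x_2/\mu).\qedhere
\]
\end{proof}

\subsection{Stream function and density}

\begin{choice}\label{c:layer}
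Let $\psi_0=\chi(|x|)Q_1$ and $\rho_0=0$. For $n\ge1$, define the amplitudes
\[
A_n(t)=\frac{\mu_n^3\,h_n(t)}{\int_0^1h_ny_n\,d\tau},\qquad
\Omega_n(t)=\int_0^tA_ny_n\,d\tau,\qquad
B_n(t)=\frac{q_{n+1}(t)}{S_n}.
\]
The \emph{shear wave}, the \emph{steering wave} and the \emph{density wave} are, respectively,
\[
v_n=-\frac{\Omega_n}{|\xi|^2}\,\Phi_n(\theta,\sigma),\qquad
w_n=B_n\Gamma_n(x),\qquad
r_n=-A_n\,(\partial_\theta\Phi_n)(\theta,\sigma).
\]
Finally, with $\lambda_n=\mu_n^p$, set
\[
\psi_n(t,x)=\lambda_n^{-2}(v_n+w_n)(t,\lambda_nx),\qquad
\rho_n(t,x)=\lambda_n^{-1}r_n(t,\lambda_nx).
\]
\end{choice}

This completes the definition. Each layer is smooth and compactly supported on $[0,1]\times\R^2$. By \eqref{eq:yh}:
\begin{itemize}
\item layer $n\geq1$ vanishes for $t\le t_n$;
\item $r_n$ vanishes for $t$ outside the interior of $I_n$, and $w_n$ for $t$ outside the interior of $I_{n+1}$;
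\item for $t\ge t_{n+1}$ we have $\Omega_n=\mu_n^3$, $q_n=0$, $\xi=(0,1)$ and $\theta=x_2$.
\end{itemize}

\section{Time evolution}\label{s:time}

\subsection{Size of the parameters}

\begin{lem}\label{l:par}
We have $1\le y\le\mu^5$, $1\le S_{n-1}\lesssim1$, $|J|\le\mu^{-5}$, and
\begin{gather*}
y\le|\xi|\lesssim y,\qquad|\dot\xi|\lesssim y,\qquad|\eta|+|\dot\eta|\lesssim\mu^{-5},\\
|A|+|\dot A|\lesssim\mu^{-2},\qquad|\Omega|+|\dot\Omega|\lesssim\mu^3,\qquad|B|+|\dot B|\lesssim\mu^{-3}.
\end{gather*}
The waves $v$, $w$ and $r$ are supported in a ball about the origin of radius $\lesssim\mu^{10}$.
\end{lem}

\begin{proof}
The first three claims are immediate, since $S_{n-1}\le n\mu_{n-1}^3$. As $\log y_k=5\,k!\,\chi(s_k)$, the derivatives of order at most three of $\log y_n$ and $\log y_{n+1}$ are bounded by $C8^n(n+1)!\lesssim1$. Hence
\[
|\dot y_n|+|\ddot y_n|\lesssim y_n,\qquad|q_n|+|q_{n+1}|+|\dot q_{n+1}|\lesssim1 .
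\]
This gives the bounds on $\xi$ and, since $S_n\ge\mu^3$, those on $B$.

For $\tau$ between $t$ and $m_n$ we have $y(\tau)\ge y(t)\ge1$, so $|z|\le1$. The identities $\dot z=z\dot y/y+1/y$ and $\ddot z=qz$ then give $|\dot z|+|\ddot z|\lesssim1$, and hence the bounds on $\eta$.

On $\{|s_n|\le1\}$ we have $hy=\mu^5$, so $\int_0^1hy\,d\tau\ge2^{-n-2}\mu^5$. Since $|\dot h|\le C2^n$, the bounds on $A$ follow. Also $0\le\Omega\le\mu^3$ and $\dot\Omega=Ay\lesssim\mu^3$.

On the supports of $v$ and $r$ we have $|\theta|\le2\mu^3$ and $|\sigma|\le2$, so \eqref{eq:inv} gives $|x|\lesssim\mu^{10}$. On the support of $w$ we have $|x|\le4\mu^3$.
\end{proof}

In particular, the linear map $x\mapsto(\theta,\sigma)$ has norm $\lesssim y$. So \eqref{eq:comp} gives
\begin{equation}\label{eq:back}
\|F(\theta,\sigma)\|_{C^\alpha_x}\lesssim y\,\|F\|_{C^\alpha},\qquad
\|F(\theta,\sigma)\|_{C^{1,\alpha}_x}\lesssim y^2\|F\|_{C^{1,\alpha}},
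\end{equation}
where the norms on the right are taken in the variables $(\theta,\sigma)$.

\subsection{Nesting of the layers}

\begin{prop}\label{p:nest}
The following hold for all large $n$.
\begin{enumerate}
\item For $t\ge t_{n+1}$, we have $v_n=-\mu^3c(x_2)$ on the rectangle $T_n=\{|x_1|\le2\mu^3,\ |x_2|\le2\mu\}$, which contains the support of $\Gamma_n$.
\item $\psi_n$ and $\rho_n$ are supported in the unit ball.
\item $f^{(n)}_\omega(t,x)=(E_n+E_n')(t,\lambda_nx)$ and $f^{(n)}_\rho(t,x)=\lambda_n^{-1}H_n(t,\lambda_nx)$, where
\begin{align*}
E_n&=D_t\Delta v+\{v,\Delta v\}-\partial_2r,\\
E_n'&=D_t\Delta w+\{v,\Delta w\}+\{w,\Delta v\}+\{w,\Delta w\},\\
H_n&=D_tr+\{v,r\}.
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
On $T_n$ we have $|\sigma|\le|\eta||x|\lesssim\mu^{-2}$. By \eqref{eq:abs}, $\chi(\sigma)=1$ there when $n$ is large. This proves point 1.

Now let $k\ge1$ and $t\ge t_{k+1}$. On a ball about the origin that does not depend on $t$, Lemma \ref{l:prof} gives
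\[
v_k+w_k=-\mu_k^3\Big(1-\frac{x_2^2}2\Big)+\frac{q_{k+1}}{S_k}\Big(1-\frac{x_1^2}2\Big)
=Q_{k+1}-Q_k+\text{(a function of $t$)},
\]
where we used $q_k(t)=0$. By point 1, for large $k$ the radius of this ball can be taken to be $\mu_k^{-4}$. Since $Q_k$ and $Q_{k+1}$ are homogeneous of degree two, $\psi_k-(Q_{k+1}-Q_k)$ also depends only on $t$ on a ball, whose radius is $\mu_k^{-4-p}$ for large $k$. These radii decrease to zero, and $\psi_0=Q_1$ on the unit ball. Summing over $k<n$, we find for large $n$ that
\begin{equation}\label{eq:core}
\nabla\Psi_{n-1}=\nabla Q_n\qquad\text{for }t\ge t_n\text{ and }|x|<\mu_{n-1}^{-4-p}.
\end{equation}
By Lemma \ref{l:par}, layer $n$ is supported where $|x|\lesssim\mu_n^{10-p}$. As $p>10$, \eqref{eq:abs} shows that for large $n$ this support lies inside the ball in \eqref{eq:core}. This proves point 2.

For $t\le t_n$, both sides of the identities in point 3 vanish. For $t\ge t_n$ we have $R_{n-1}=0$, and \eqref{eq:core} lets us replace $\Psi_{n-1}$ by $Q_n$ in \eqref{eq:layer}. The term $\{\psi_n,\Delta Q_n\}$ vanishes, because $\Delta Q_n$ is constant in space. Also $\{w,r\}=0$, because $w$ and $r$ are never present at the same time. Rescaling the remaining terms by $\lambda_n$, which leaves $D_t$ unchanged, gives point 3.
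\end{proof}

\section{Bounds for density force}\label{s:rho}

\begin{prop}\label{p:H}
$\|H_n\|_{C^{1,\alpha}}\lesssim\mu^{-2}$.
\end{prop}

\begin{proof}
By \eqref{eq:rules},
\[
H_n=-\dot A\,\Phi_\theta+\frac{\Omega AJ}{|\xi|^2}\,[\Phi,\Phi_\theta].
\]
By Lemma \ref{l:prof}, $\Phi_\theta$ and $[\Phi,\Phi_\theta]$ are bounded in $C^{1,\alpha}$. By \eqref{eq:yh}, $y=1$ whenever $\dot A\neq0$. Thus Lemma \ref{l:par} and \eqref{eq:back} give
\[
\|H_n\|_{C^{1,\alpha}}\lesssim\mu^{-2}+\frac{\mu^3\mu^{-2}\mu^{-5}}{y^2}\,y^2\lesssim\mu^{-2}.\qedhere
\]
\end{proof}

\section{Bounds for vorticity force}\label{s:omega}

\subsection{Shear wave}

\begin{prop}\label{p:E}
$\|E_n\|_{C^\alpha}\lesssim\mu^{-2}$.
\end{prop}

\begin{proof}
By \eqref{eq:rules}, and since $\xi_2=y$,
\[
\partial_2r=-Ay\,\Phi_{\theta\theta}-A\eta_2\Phi_{\theta\sigma},\qquad
\Delta v=-\Omega\,(\Phi_{\theta\theta}+G),\qquad
G:=\frac{2\,\xi\cdot\eta}{|\xi|^2}\Phi_{\theta\sigma}+\frac{|\eta|^2}{|\xi|^2}\Phi_{\sigma\sigma}.
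\]
In the variables $(\theta,\sigma)$, Lemmas \ref{l:prof} and \ref{l:par} give
\[
\|G\|_{C^{1,\alpha}}+\|\partial_tG\|_{C^{1,\alpha}}\lesssim\mu^{-5}y^{-1}.
\]
There are two cancellations. First, $\dot\Omega=Ay$, so the terms containing $\Phi_{\theta\theta}$ drop out of $D_t\Delta v-\partial_2r$. Second, $\Phi_{\theta\theta}=d(\theta)\chi(\sigma)-\Phi$ and $[\Phi,\Phi]=0$. What remains is
\[
E_n=-\partial_t(\Omega G)+A\eta_2\Phi_{\theta\sigma}+\frac{\Omega^2J}{|\xi|^2}\,\big[\Phi,\ d(\theta)\chi(\sigma)+G\big].
\]
The $C^\alpha$ norm of the right side in the variables $(\theta,\sigma)$ is
\[
\lesssim\frac{\mu^3\mu^{-5}}y+\mu^{-2}\mu^{-5}+\frac{\mu^6\mu^{-5}}{y^2}\big(\mu^{-3}+\mu^{-5}\big)\lesssim\frac{\mu^{-2}}y,
\]
because $1\le y\le\mu^5$. Now apply \eqref{eq:back}.
\end{proof}

\subsection{Steering wave}

\begin{prop}\label{p:Ep}
For all large $n$, $\|E_n'\|_{C^\alpha}\lesssim\mu^{-2}$.
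\end{prop}

\begin{proof}
The function $E_n'$ vanishes unless $t\in I_{n+1}$ and $x\in T_n$. There $D_t=\partial_t-S_{n-1}x_2\partial_1$, and $v=-\mu^3c(x_2)$ by Proposition \ref{p:nest}. Since $\{c(x_2),\Gamma\}+\{\Gamma,c(x_2)\}=0$, we have
\[
\{c(x_2),\Delta\Gamma\}+\{\Gamma,c''(x_2)\}=\{c(x_2),\Delta\Gamma+\Gamma\}+\{\Gamma,d(x_2)\}.
\]
Hence, on the whole plane,
\begin{align*}
E_n'={}&\dot B\,\Delta\Gamma-BS_{n-1}\,x_2\partial_1\Delta\Gamma+B^2\{\Gamma,\Delta\Gamma\}\\
&-\mu^3B\,\big(\{c(x_2),\Delta\Gamma+\Gamma\}+\{\Gamma,d(x_2)\}\big).
\end{align*}
As $|x_2|\le2\mu$ on the support of $\Gamma$, we have $\|x_2\partial_1\Delta\Gamma\|_{C^\alpha}\le C\mu$. Lemmas \ref{l:prof} and \ref{l:par} now give
\[
\|E_n'\|_{C^\alpha}\lesssim\mu^{-3}+\mu^{-3}\mu+\mu^{-6}+\big(\mu^{-2}+\mu^{-3}\big)\lesssim\mu^{-2}.\qedhere
\]
\end{proof}

\section{Closing arguments}\label{s:end}

\subsection{Regularity and compact support}

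\begin{prop}\label{p:sum}
The functions $\psi=\sum_n\psi_n$ and $\rho=\sum_n\rho_n$ are smooth on $[0,1)\times\R^2$ and supported in a fixed ball. Their forces $f_\omega$ and $f_\rho$ extend to elements of $C^0([0,1];C^\alpha)$ and $C^0([0,1];C^{1,\alpha})$, respectively, supported in the same ball.
\end{prop}

\begin{proof}
Only finitely many layers are nonzero on $[0,1-\varepsilon]$. So $\psi$ and $\rho$ are smooth for $t<1$, and there $f_\omega=\sum_nf_\omega^{(n)}$ and $f_\rho=\sum_nf_\rho^{(n)}$. Every layer has compact support, and all but finitely many are supported in the unit ball, by Proposition \ref{p:nest}.

Each $f^{(n)}_\omega$ and $f^{(n)}_\rho$ is smooth and compactly supported on $[0,1]\times\R^2$, so it belongs to the stated Banach space. For large $n$, Propositions \ref{p:nest}--\ref{p:Ep} and the rescaling by $\lambda_n\ge1$ give
\[
\sup_{t\in[0,1]}\Big(\|f_\omega^{(n)}\|_{C^\alpha}+\|f_\rho^{(n)}\|_{C^{1,\alpha}}\Big)\lesssim\lambda_n^\alpha\mu_n^{-2}=\mu_n^{p\alpha-2}.
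\]
Since $p\alpha<2$, \eqref{eq:abs} shows that these norms are summable. Both series therefore converge in the stated spaces.
\end{proof}

\subsection{Proof of the main Theorem}

\begin{proof}[Proof of Theorem \ref{thm}]
By Proposition \ref{p:sum}, the pair $(\psi,\rho)$, with $u=\nabla^\perp\psi$, satisfies points 1, 2 and 3. For $t\in I_n$ we have $\rho=\rho_n$. Since $\Phi_{\theta\theta}(0,0)=-1$ and $\Phi_{\theta\sigma}(0,0)=0$, we get $\partial_2\rho(t,0)=A_ny_n=\dot\Omega_n$. Consequently
\[
\int_{I_n}\|\nabla\rho(t,\cdot)\|_{L^\infty}\,dt\ge\Omega_n(t_{n+1})-\Omega_n(t_n)=\mu_n^3\longrightarrow\infty,
\]
which is point 5.

To obtain point 4, translate the pair so that the closed ball containing its support lies in $\{x_2>0\}$. Write $\bar x=(x_1,-x_2)$. By \eqref{eq:F}, the mirror pair $(-\psi(t,\bar x),\rho(t,\bar x))$ has forces $-f_\omega(t,\bar x)$ and $f_\rho(t,\bar x)$. The two pairs have disjoint supports and \eqref{eq:F} is local, so the forces of their sum are
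\[
f_\omega(t,x)-f_\omega(t,\bar x)\qquad\text{and}\qquad f_\rho(t,x)+f_\rho(t,\bar x).
\]
The first is odd in $x_2$ for all $t\in[0,1]$, and points 1, 2, 3 and 5 still hold for the sum.

Finally, for this sum put $f_u=\nabla^\perp\Delta^{-1}f_\omega$, where $\Delta^{-1}$ is convolution with $\frac1{2\pi}\log|x|$. For $t<1$, the field $\partial_tu+u\cdot\nabla u+\rho\hat e_1-f_u$ is smooth, and its curl vanishes by \eqref{eq:F}. It therefore equals $-\nabla P$ for a smooth $P$, and $(u,\rho)$ solves \eqref{eq:B}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Alpöge and T. Buckmaster, \emph{Blowup for the Boussinesq equations with smooth forcing}, manuscript (2026), \url{https://cims.nyu.edu/~tristanb/boussinesq.pdf}.

\bibitem{CKN} D. Chae, S.-K. Kim and H.-S. Nam, \emph{Local existence and blow-up criterion of Hölder continuous solutions of the Boussinesq equations}, Nagoya Math. J. 155 (1999), 55--80.

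\bibitem{CH1} J. Chen and T. Y. Hou, \emph{Finite time blowup of 2D Boussinesq and 3D Euler equations with $C^{1,\alpha}$ velocity and boundary}, arXiv:1910.00173.

\bibitem{CH2} J. Chen and T. Y. Hou, \emph{Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I, II}, arXiv:2210.07191 and arXiv:2305.05660.

\bibitem{CHX} Chen, Hou and Xiang, \emph{On finite-time blow-up of the 2D inviscid Boussinesq equations}, preprint (2026), as cited in \cite{SWZ}.

\bibitem{CFM} D. Córdoba, J. A. Fuentes-Mesa and L. Martínez-Zoroa, \emph{A gentle introduction to the vortex layer cascade method: finite-time blow-up for the forced De Gregorio equation}, arXiv:2611.37585.

\bibitem{CLM} D. Córdoba, A. Laín-Sanclemente and L. Martínez-Zoroa, \emph{Finite-time singularity via multi-layer degenerate pendula for the 2D Boussinesq equation with uniform $C^{1,\sqrt{4/3}-1-\varepsilon}\cap L^2$ force}, Adv. Math. 480 (2025), 110480; arXiv:2505.20988.

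\bibitem{CM1} D. Córdoba and L. Martínez-Zoroa, \emph{Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force}, arXiv:2309.08495.

\bibitem{CM2} D. Córdoba and L. Martínez-Zoroa, \emph{Finite time singularities of smooth solutions for the 2D incompressible porous media (IPM) equation with a smooth source}, arXiv:2410.22920.

\bibitem{CEW} M. Coti Zelati, T. M. Elgindi and K. Widmayer, \emph{Stationary structures near the Kolmogorov and Poiseuille flows in the 2d Euler equations}, arXiv:2007.11547.

\bibitem{CC} A. D. D. Craik and W. O. Criminale, \emph{Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier--Stokes equations}, Proc. R. Soc. Lond. A 406 (1986), 13--26.

\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, \emph{Finite-time singularity formation for strong solutions to the Boussinesq system}, arXiv:1708.02724.

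\bibitem{EP} T. M. Elgindi and F. Pasqualotto, \emph{From instability to singularity formation in incompressible fluids}, arXiv:2310.19780.

\bibitem{FLMR} M. Fliess, J. Lévine, P. Martin and P. Rouchon, \emph{Flatness and defect of non-linear systems: introductory theory and examples}, Internat. J. Control 61 (1995), 1327--1361.

\bibitem{L} A. Laín-Sanclemente, \emph{Notes for a seminar on vortex layer cascades}, arXiv:2611.32419.

\bibitem{LZ} Z. Lin and C. Zeng, \emph{Inviscid dynamical structures near Couette flow}, arXiv:1004.5149.

\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, \emph{Finite-time blow-up for axisymmetric Euler equations with swirl}, arXiv:2612.10322.

\end{thebibliography}
\end{document}
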